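\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Sdim}{Sdim}
\DeclareMathOperator{\mdim}{mdim}
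\DeclareMathOperator{\lct}{lct}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title{Serre dimension and Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The perfect complexes on a complex projective scheme $X$ can always be embedded in a smooth and proper category. Such a category has Serre duality, and the growth of its Serre functor assigns a dimension to it. We show that a Cohen--Macaulay scheme $X$ has Du Bois singularities if and only if this dimension can be made arbitrarily close to $\dim X$. For normal Gorenstein varieties, this is a categorical characterization of log canonical singularities. For local complete intersections, we bound the excess from below using the log canonical threshold. For a reduced curve, the infimum of the dimensions is either $1$ or at least $4/3$.
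\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\bC$, and call a dg category \emph{saturated} if it is equivalent to $\Perf A$ for a smooth and proper dg algebra $A$. A saturated category $\cT$ has a Serre functor $\bS$. Its (upper) \emph{Serre dimension} $\Sdim\cT$ is the rate at which the powers of $\bS$ move a generator towards high homological degrees (\cite{EL}, see \S\ref{ss:Sdim}). For a smooth projective variety one recovers the usual dimension.

Hereditary categories with Serre duality are the basic examples in dimension at most one, and their classification \cite{RV,vR1,vR2} is a classification of noncommutative smooth curves. Singular curves do not occur in it. They can, however, be resolved: a \emph{categorical resolution} of a projective scheme $X$ will mean a fully faithful dg functor from $\Perf X$ to a saturated category (compare \cite{Kuz}). The following is known.

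\begin{theorem}[\cite{KL,Lunts}]\label{thm:known}
Every projective scheme has a categorical resolution. A reduced projective scheme has a categorical resolution by a smooth poset scheme if and only if it has Du Bois singularities.
\end{theorem}

Thus the existence of a resolution says nothing about the singularities of $X$, and the second statement restricts the way in which the resolution is built. We ask what can be seen from Serre duality alone. Which singular curves lie in categories of dimension close to one? Which schemes of dimension $d$ lie in categories of dimension close to $d$? Put
$$\mdim X=\inf\{\Sdim\cT \mid \Perf X\to\cT \text{ is a categorical resolution}\}.$$
Our main result answers these questions for Cohen--Macaulay schemes (Theorem \ref{thm:main} below).

\begin{theorem}\label{thm:intro}
Let $X$ be a projective Cohen--Macaulay scheme of pure dimension $d$. Then $\mdim X\ge d$, and equality holds if and only if $X$ has Du Bois singularities.
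\end{theorem}

The singularities need not be isolated or Gorenstein, and no condition is put on the resolutions. It follows that a normal projective Gorenstein variety is log canonical if and only if $\mdim X=\dim X$. It also follows that, among Cohen--Macaulay schemes of a given dimension, the Du Bois property descends along all fully faithful dg functors (Corollary \ref{cor:main}). In two cases we give explicit bounds for the excess (Theorem \ref{thm:quant} below).

\begin{theorem}\label{thm:intro2}
Let $X$ be a projective scheme of pure dimension $d$.
\begin{enumerate}
\item If, near a closed point $x$, the scheme $X$ is cut out of a smooth variety by a regular sequence of length $r\geq 1$ generating an ideal $I$, then $\mdim X\ge d+2(r-\lct_x I)$.
\item If $X$ is a reduced curve, then $\mdim X=1$ when $X$ is seminormal, and $\mdim X\ge 4/3$ otherwise.
\end{enumerate}
\end{theorem}

The factor $2$ is optimal, as a family of uniserial categories shows (Example \ref{ex:uniserial}). We do not decide whether equality always holds in (1) at the worst point of a local complete intersection, or when the infimum is attained. Nor do we classify the saturated categories of Serre dimension exactly one.

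There are three parts to the proof of Theorem \ref{thm:intro}. In \S\ref{s:construction} we construct, for $X$ Du Bois, resolutions of Serre dimension at most $d+d/N$. After an alteration, $X$ becomes a union of smooth sheets which meet along a normal crossing divisor. Along each component of this divisor we insert the matrix order whose finite length modules form, in dimension one, a tube of rank $N$ (see \cite[\S3.4]{vR1}). We then glue the sheets at a single vertex of the tube. The Serre functor gains a degree at this vertex, and needs $N$ steps to come back to it. Letting $N$ grow is suggested by the big tubes and the points of infinite weight of \cite{vR1}. For nodal curves, such gluings go back to \cite{BD,LP}, and Serre dimensions of the related gentle algebras are computed in \cite{CES}. The use of descent for the Du Bois complex to obtain full faithfulness is due to Lunts \cite{Lunts}.

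In \S\ref{s:Frobenius} we reduce an arbitrary resolution modulo a large prime $p$. We show that the Frobenius of a nonzero local cohomology class must be visible in Hochschild degrees up to roughly $p(\Sdim\cT-d)$. This adapts Mathew's proof \cite{Mathew} of Kaledin's degeneration theorem \cite{Kaledin}, and an argument of Hesselholt \cite{Hes}, to Hochschild homology with coefficients \cite{KMN}. Two recent papers use related tools: \cite{CY} obtains trace criteria from the Frobenius and weight gradings on topological Hochschild homology, and \cite{Mat} takes coefficients in the Serre functor to study the derived invariance of quasi-$F$-split heights.

In \S\ref{s:weights} we show that a singularity which is not Du Bois carries a local cohomology class of positive weight $t$ on a suitable Rees construction. Its Frobenius comes from degrees at least roughly $2pt$, and comparing with \S\ref{s:Frobenius} gives the lower bounds.

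\section{Preliminaries}

\subsection{Notations and conventions}
Schemes are separated and of finite type. We write $H_i=H^{-i}$, and $h(V)=\sup\{i\mid H_i(V)\ne0\}$ for a complex $V$. A complex or spectrum is \emph{$c$-connective} if its homology or homotopy vanishes in degrees below $c$. Tensor products of dg modules are derived, and $(-)^*$ is the linear dual. We freely use equivariant resolution of singularities and principalization of ideals.

\subsection{Serre dimension}\label{ss:Sdim}
Let $\cT$ be saturated, with generator $E$ and $A=\RHom(E,E)$. The Serre functor is $-\otimes_AA^*$, and
$$\Sdim\cT=\limsup_{n\to\infty}\frac{h(\RHom(E,\bS^nE))}{n}=\limsup_{n\to\infty}\frac{h((A^*)^{\otimes_An})}{n}.$$
This does not depend on $E$; see \cite{EL}. If a finite group $G$ acts on $A$, then $A\rtimes G$ is again smooth and proper. Its dual bimodule is $A^*\rtimes G$, whose $n$th tensor power is $(A^*)^{\otimes_A n}\rtimes G$. Hence $A\rtimes G$ and $A$ have the same Serre dimension.

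\subsection{The Du Bois complex}
A scheme $X$ carries a complex $\DB_X\in D^b(\coh X)$, which depends only on $X_\red$, and a map $\cO_X\to\DB_X$ \cite{DuBois}. One says that $X$ is \emph{Du Bois} if this map is an isomorphism. Smooth varieties and simple normal crossing divisors are Du Bois, and a reduced curve is Du Bois if and only if it is seminormal. We take for $\DB_X$ the cohomology of $\cO$ in the h-topology \cite{HJ}, so that it can be applied to diagrams of schemes.

For $Z\subseteq X$ closed, let $\DB_{X,Z}$ be the fibre of $\DB_X\to\DB_Z$. We will use \emph{excision}: if $f:X'\to X$ is proper and induces an isomorphism of reduced schemes over $X\setminus Z$, then $\DB_{X,Z}\cong Rf_*\DB_{X',f^{-1}Z}$.

\begin{lemma}\label{lem:class}
Let $X$ be Cohen--Macaulay of pure dimension $d$, and not Du Bois. There is a closed point $x$ such that $H^d_x(\cO_X)\to H^d_x(\DB_X)$ is not injective.
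\end{lemma}

\begin{proof}
Assume first that $X$ is reduced. The maps $H^j_x(\cO_X)\to H^j_x(\DB_X)$ are all surjective; this is the local dual of \cite[Theorem 3.3]{KS}. They are not all bijective, since a nonzero object of $D^b(\coh X)$ has nonzero local cohomology at some closed point. The source vanishes for $j\ne d$, and the claim follows.

If $X$ is not reduced, then it is generically nonreduced along some component. Let $x$ be a point of this component at which $X_\red$ is smooth, and let $\mathcal N$ be the nilradical. Then $H^d_x(\mathcal N)$ is nonzero, injects into $H^d_x(\cO_X)$, and maps to zero in $H^d_x(\DB_X)$.
\end{proof}

\begin{lemma}\label{lem:alteration}
Let $Y\to U$ be a surjective morphism of smooth projective varieties, invariant under a finite group $G$ acting on $Y$, such that $\bC(Y)/\bC(U)$ is Galois with group $G$. Let $X\to U$ be a projective morphism, and let $\pi:X_Y=X\times_UY\to X$ be the projection. Then $\DB_X\cong(R\pi_*\DB_{X_Y})^G$.
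\end{lemma}

\begin{proof}
Let $q:\widetilde W_1\to W_1$ be any morphism satisfying the hypotheses on $Y\to U$. Let $B\subset W_1$ and $\widetilde B=q^{-1}(B)_\red$ be simple normal crossing divisors, possibly empty. We claim that
\begin{equation}\label{eq:log}
\cO(-B)\cong(Rq_*\cO(-\widetilde B))^G.
\end{equation}
By duality, this amounts to $(Rq_*\omega(\widetilde B))^G\cong\omega(B)$. For small rational $\epsilon>0$ we have $\widetilde B=\lceil\epsilon q^*B\rceil$, and $q$ is generically finite. So the higher direct images vanish by the relative Kawamata--Viehweg theorem. In degree zero, the claim says that a rational top form is a section of $\omega(B)$ if and only if its pullback is a section of $\omega(\widetilde B)$, which is standard.

Now embed $X$ as a proper closed subscheme of $W=U\times\bP^n$. Its preimage in $\widetilde W=Y\times\bP^n$ is $X_Y$. Choose a log resolution $W_1\to W$ of $X$, and an equivariant log resolution $\widetilde W_1\to\widetilde W$ of $X_Y$ which maps to $W_1$, both being isomorphisms away from these subschemes. By excision and \eqref{eq:log}, the invariant direct image of $\DB_{\widetilde W,X_Y}$ is $\DB_{W,X}$. By \eqref{eq:log} with $B$ empty, that of $\cO_{\widetilde W}$ is $\cO_W$. Taking cones proves the lemma.
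\end{proof}

\section{Gluing along tubes}\label{s:construction}

In this section, $X$ is a reduced projective scheme of pure dimension $d$, and $N\ge3$ is an integer.

\subsection{Splitting into sheets}
Choose a finite morphism $X\to U=\bP^d$, and a finite Galois extension of $\bC(U)$, with group $G$, containing the function fields of all components of $X$. Let $Y_0$ be the normalization of $U$ in this field, and let $\Sigma$ be the finite $G$-set of $U$-morphisms $Y_0\to X$. Since $G$ acts transitively on the fibres of $Y_0\to U$, the scheme $X\times_UY_0$ is covered by the graphs of the elements of $\Sigma$.

Choose an equivariant projective resolution $Y\to Y_0$ and a simple normal crossing divisor $D=D_1+\dots+D_m$ on $Y$ with the following properties.
\begin{itemize}
\item Each $D_i$ is smooth and $G$-stable, but possibly disconnected.
\item For $\alpha\ne\beta$ in $\Sigma$, the set $Z_{\alpha\beta}=\{y\in Y\mid\alpha(y)=\beta(y)\}$ is a union of irreducible components of $D$.
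\end{itemize}
To obtain these, principalize the product of the ideals of the loci $\{\alpha=\beta\}$, and then blow up the strata of the resulting divisor.

For $J\subseteq\{1,\dots,m\}$ put $D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=Y$. On a connected component $\Delta$ of $D_J$, let $\sim_J$ be the equivalence relation on $\Sigma$ generated by the pairs $(\alpha,\beta)$ such that, for some $i\in J$, the component of $D_i$ containing $\Delta$ lies in $Z_{\alpha\beta}$. Let $X_J\to D_J$ be the covering which is $\Delta\times(\Sigma/{\sim_J})$ over $\Delta$. There is a natural map $X_J\to X_Y=X\times_UY$. Over the open stratum
$$D_J^\circ=D_J\setminus\bigcup_{i\notin J}D_i$$
it identifies $X_J$ with the reduced preimage of $D_J^\circ$ in $X_Y$.

For $J\subseteq J'$, let $X_{J,J'}$ be the restriction of $X_J$ to $D_{J'}$. For $i\notin J'$ there are maps
$$X_{J,J'}\longleftarrow X_{J,J'\cup\{i\}}\longrightarrow X_{J\cup\{i\},J'\cup\{i\}},$$
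an inclusion and a quotient map. We obtain a diagram of smooth schemes, finite over $X_Y$, whose shape is the $m$th power of $\cdot\leftarrow\cdot\rightarrow\cdot$. The homotopy limit of their structure sheaves is the complex $\cC$ on $X_Y$ with
$$\cC^j=\bigoplus_{J\subseteq J',\ |J'\setminus J|=j}\cO_{X_{J,J'}},$$
whose differential is the signed sum of the pullback maps.

\begin{lemma}\label{lem:descent}
The map $\cO_{X_Y}\to\cC$ factors through a $G$-equivariant isomorphism $\DB_{X_Y}\cong\cC$.
\end{lemma}

\begin{proof}
Since the $X_{J,J'}$ are smooth, functoriality of $\DB$ gives the factorization. Filter $Y$ by the closed subsets $\bigcup_{|L|=k}D_L$. By excision, it suffices to prove the isomorphism after replacing each scheme $X'$ over $Y$ by the pair $(X'|_{D_L},X'|_{D_L\setminus D_L^\circ})$, for a fixed $L$.

The term indexed by $(J,J')$ then vanishes unless $J'\subseteq L$, and in that case it does not depend on $J'$. For fixed $J\subsetneq L$, these terms form a cube of isomorphisms of positive dimension, which contributes zero. Only the term $J=J'=L$ remains. It agrees with the term for $X_Y$, by excision.
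\end{proof}

\subsection{Construction of the resolution}
For each $i$, define a category $\cQ_i$, enriched in coherent $\cO_Y$-modules, with objects $0,1,\dots,N-1$ and $*$. Put
$$\cQ_i(j,j')=\begin{cases}\cO_Y&\text{if } j\le j',\\ \cO_Y(-D_i)&\text{if } j>j',\end{cases}
\qquad\qquad \cQ_i(*,*)=\cQ_i(*,0)=\cO_{D_i},$$
and let all other morphisms from or to $*$ be zero. Morphisms are composed by multiplying functions. Let $\cQ=\cQ_1\otimes_{\cO_Y}\dots\otimes_{\cO_Y}\cQ_m$. For an object $q=(q_i)$ of $\cQ$, write $J(q)=\{i\mid q_i=*\}$. Note that $\cQ(q,q')$ is an $\cO_{D_{J(q)}}$-module, and that it vanishes unless $J(q')\subseteq J(q)$. We set
$$\cA(q,q')=\cQ(q,q')\otimes_{\cO_{D_{J(q')}}}\cO_{X_{J(q')}}.$$
The composition of $\cQ$, together with the pullback of functions along the quotient maps $X_{J,J'}\to X_{J'}$, makes $\cA$ a category. We also regard it as a $G$-equivariant coherent sheaf of algebras on $Y$. The sheaf $\cO_{X_Y}$ maps to its centre. Modules are covariant functors, and we write $P_q=\cA(q,-)$.

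\subsection{Description of the Serre functor}
Let $y\in Y$ be a closed point and $L=\{i\mid y\in D_i\}$. After renumbering, we may choose formal coordinates $t_1,\dots,t_d$ at $y$ with $D_i=\{t_i=0\}$ for $i\in L$. For $i\notin L$, the object $*$ of $\cQ_i$ is zero near $y$ and the other objects are isomorphic, so we omit these factors. A simple $\cA$-module supported at $y$ is then given by an object $q\in\{0,\dots,N-1,*\}^L$, which we call its \emph{type}, and a class $\Sigma_0\in\Sigma/{\sim_{J(q)}}$.

We call the following transitions \emph{moves}, and the last one the \emph{long move}:
$$j\to j+1\quad(j\in\bZ/N),\qquad N-1\to *,\qquad 0\to *,\qquad *\to *,\qquad *\to1.$$

\begin{lemma}\label{lem:moves}
Let $S$ be a simple module of type $q$ at $y$. Then $S$ has projective dimension at most $2d$. If $\Ext^e(S,P_{q''})\ne0$, then $q_i\to q''_i$ is a move for each $i\in L$, and $e-d$ is at most the number of long moves among them.
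\end{lemma}

\begin{proof}
We may complete at $y$. Over $\bC[[t_i]]$, the simple $\cQ_i$-modules have the resolutions
$$0\to\cQ_i(j+1,-)\to\cQ_i(j,-)\to S_j\to0\qquad(j\in\bZ/N),$$
$$0\to\cQ_i(1,-)\to\cQ_i(0,-)\to\cQ_i(*,-)\to S_*\to0.$$
Take the completed tensor product of the resolutions of the $S_{q_i}$ and of the Koszul complex on the other $d-|L|$ coordinates. This resolves the simple $\cQ$-module at $q$ by modules $\cQ(q',-)$ with $J(q')\subseteq J(q)$.

The set $\Sigma_0$ is a union of classes for $\sim_{J(q')}$, so it defines a summand of $P_{q'}$. Replace each $\cQ(q',-)$ by this summand. At an object $q''$ with $J(q'')\subseteq J(q)$, this tensors the whole complex with the space of functions on $\Sigma_0/{\sim_{J(q'')}}$. At the other objects all terms vanish. We have thus found a projective resolution of $S$ of length at most $2d$.

Apply $\Hom(-,P_{q''})$. The term belonging to $q'$ becomes $\cQ(q'',q')$, tensored with the functions on $\Sigma_0/{\sim_{J(q')}}$. Filter this complex according to $J(q')$. Each subquotient is a sum of completed tensor products of complexes in one variable. A coordinate outside $L$ gives a factor with cohomology $\bC$ in degree $1$. For $i\in L$, the possibilities are as follows.
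\begin{itemize}
\item If $q_i=j$, the factor is $\cQ_i(q_i'',j)\to\cQ_i(q_i'',j+1)$, in degrees $0$ and $1$. It is acyclic unless $q_i''=j+1$, or $q_i''=*$ and $j\in\{N-1,0\}$.
\item If $q_i=*$, the factor is either $\cQ_i(q_i'',*)$ in degree $0$, or $\cQ_i(q_i'',0)\to\cQ_i(q_i'',1)$ in degrees $1$ and $2$. There is cohomology only for $q_i''=*$, in degree at most $1$, and for $q_i''=1$, in degree $2$.
\end{itemize}
All these cohomology groups are finite dimensional, and the K\"unneth formula gives the result.
\end{proof}

\begin{proposition}\label{prop:estimate}
The category $D^b(\coh\cA)$ is saturated, of Serre dimension at most $d+d/N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:moves}, the stalks of $\cA$ have global dimension at most $2d$. So $D^b(\coh\cA)$ consists of perfect complexes and is proper. It is generated by $E=\cA\otimes E_Y$, where $E_Y$ is a vector bundle generating $D^b(\coh Y)$. The simple modules over $\cA^{\mathrm{op}}\boxtimes\cA$ are external products of simple modules, so this algebra has finite global dimension too. The diagonal bimodule is therefore perfect, and lies in the thick subcategory generated by $E^\vee\boxtimes E$ (compare \cite[\S3]{BV}). Hence the category is smooth.

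Let $S$ be simple and supported at $y$. Serre duality shows that $\bS S$ is supported at $y$, and that $H_e(\bS S)(q'')\cong\Ext^e(S,P_{q''})^*$. By Lemma \ref{lem:moves} and induction, $\bS^nS$ is an iterated extension of shifted simple modules $S'[e]$ with the following property: each coordinate of the type of $S'$ is reached from that of $S$ in $n$ moves, and $e-nd$ is at most the total number of long moves.

After a long move, a coordinate has to run through $1,2,\dots,N-1$ before it can return to $*$. Two long moves in the same coordinate are thus at least $N$ steps apart. As $|L|\le d$, we get
$$h(\bS^nS)\le e_n:=nd+d(n/N+1)$$
for every simple module $S$.

Let $e$ be maximal with $H^e(\bS^{-n}E)\ne0$, and let $S$ be a simple quotient of this sheaf. Then $\Hom(E,\bS^nS[-e])=\Hom(\bS^{-n}E,S[-e])\ne0$. Since $E$ is locally projective and $\bS^nS$ has finite support, this gives $e\le e_n$. So $\RHom(E,\bS^{-n}E)$ has no cohomology above degree $e_n+d$. Its dual is $\RHom(E,\bS^{n+1}E)$, and the bound follows.
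\end{proof}

\begin{theorem}\label{thm:upper}
A projective Du Bois scheme $X$ of pure dimension $d$ has, for every $N\ge3$, a categorical resolution of Serre dimension at most $d+d/N$.
\end{theorem}

\begin{proof}
Let $\cT$ be the bounded derived category of $G$-equivariant coherent $\cA$-modules. Choosing $E_Y$ equivariant, we have $\cT\simeq\Perf(\RHom(E,E)\rtimes G)$. By Proposition \ref{prop:estimate} and \S\ref{ss:Sdim}, it is saturated and $\Sdim\cT\le d+d/N$.

Let $q(J)$ be the object with coordinate $*$ for $i\in J$, and $0$ for $i\notin J$. The sections $1\in\cQ_i(*,0)$ make the modules $P_{q(J)}$ into a commutative cube. Let $M$ be its total complex, with $P_{q(J)}$ in cohomological degree $|J|$. The sheaf of morphisms from $P_{q(J)}$ to $P_{q(J')}$ is $\cO_{X_{J,J'}}$ if $J\subseteq J'$, and zero otherwise. Hence the complex of endomorphisms of $M$ is $\cC$, and the central action of $\cO_{X_Y}$ gives the map of Lemma \ref{lem:descent}.

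Define $\iota:\Perf X\to\cT$ by $\iota F=M\otimes_{\cO_{X_Y}}\pi^*F$. By Lemmas \ref{lem:alteration} and \ref{lem:descent},
$$\RHom(\iota F,\iota F')\cong R\Gamma(X,F^\vee\otimes F'\otimes(R\pi_*\cC)^G)\cong R\Gamma(X,F^\vee\otimes F'\otimes\DB_X),$$
and $\iota$ acts on morphisms through $\cO_X\to\DB_X$. Thus $\iota$ is fully faithful.
\end{proof}

\section{Frobenius and the Serre functor}\label{s:Frobenius}

\subsection{Hochschild homology with coefficients}
Let $\kappa$ be a finite field of characteristic $p$. A \emph{pair} $(\cP,M)$ is a dg category over $\kappa$ with a bimodule. A morphism $(\cP,M)\to(\cP',M')$ is a dg functor together with a map from $M$ to the restriction of $M'$. A pair has a Hochschild homology $\HH(\cP;M)$ relative to $\kappa$, and a topological Hochschild homology $\THH(\cP;M)$. The complex $\HH^{(p)}(\cP;M)=\HH(\cP;M^{\otimes_\cP p})$ carries an action of the cyclic group $C_p$. We omit $M$ when it is the diagonal bimodule.

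Applying the Tate diagonal to the terms of the cyclic bar construction, and then passing to tensor products over $\kappa$, gives the \emph{Frobenius}
$$\varphi:\THH(\cP;M)\longrightarrow\HH^{(p)}(\cP;M)^{tC_p}.$$
See \cite[Theorem D]{KMN} and \cite{Lawson} for algebras, and \cite{CLMPZ} for several objects. The source and the target are Morita invariant. The map is natural in the pair and linear over the ring map $\varphi:\THH(\kappa)\to\kappa^{tC_p}$. For an algebra $B$, its restriction along $B\to\THH(B)$ is the Tate diagonal $B\to(B^{\otimes_\kappa p})^{tC_p}$, followed by the map induced by the inclusion of the zero-simplices $B^{\otimes_\kappa p}\to\HH^{(p)}(B)$.

We use two computations (see \cite[\S IV.4]{NS} and \cite{Mathew}). First, $\THH_*(\kappa)=\kappa[u]$ with $u$ of degree $2$, and $\varphi(u)$ is invertible. Second, if $\fo$ is the localization of a ring of algebraic integers at an unramified prime over $p$, then the fibre of $\THH(\fo)\to\fo$ is $(2p-1)$-connective.

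\begin{proposition}\label{prop:injective}
Let $\fo$ be as above, with residue field $\kappa$. Let $A$ be a proper dg $\fo$-algebra and $M$ a perfect bimodule. Assume that the Hochschild homology $\HH_*(A/\fo;M)$ is free over $\fo$ and lies in degrees $[-C,C]$, where $C<p$. Then $\varphi$ is injective on $\THH_*(A_\kappa;M_\kappa)$.
\end{proposition}

\begin{proof}
The $\THH(\fo)$-module $V=\THH(A;M)$ is bounded below, as this holds for the free bimodule. We have $V\otimes_{\THH(\fo)}\fo=\HH(A/\fo;M)$. So $V$ is $(-C)$-connective, and the fibre of $V\to\HH(A/\fo;M)$ is $(2p-1-C)$-connective. This map is therefore surjective on homotopy groups. By freeness, so is $\THH(A_\kappa;M_\kappa)\to\HH(A_\kappa;M_\kappa)$. The target is the cone of $u$, and we conclude that $u$ acts injectively on $\THH_*(A_\kappa;M_\kappa)$.

Since $\varphi(u)$ is invertible and $\kappa[u^{\pm1}]$ is a graded field, it now suffices to show that
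$$\THH(A_\kappa;M')\otimes_{\THH(\kappa)}\kappa^{tC_p}\longrightarrow\HH^{(p)}(A_\kappa;M')^{tC_p}$$
is an equivalence for every perfect bimodule $M'$. Both sides are exact in $M'$. For the right side, this holds because the mixed terms in the $p$th power of an extension are induced from the trivial subgroup, as in \cite[Proposition III.1.1]{NS}. So we may take $M'=A_\kappa\otimes_\kappa A_\kappa$. The morphism of pairs $(\kappa,A_\kappa)\to(A_\kappa,M')$ given by $v\mapsto v\otimes1$ induces equivalences on both sides. By exactness again, we reduce to the pair $(\kappa,\kappa)$, for which the map is the identity.
\end{proof}

\subsection{Reduction of a resolution modulo $p$}
Let $x$ be a closed point of a scheme $X$ over $\kappa$, and let $\Perf_xX$ be the category of perfect complexes supported at $x$. By localization and Zariski descent \cite{BM}, we have $\THH(\Perf_xX)=R\Gamma_x\THH(\cO_X)$, and likewise for $\HH$ and $\HH^{(p)}$. Here $R\Gamma_x$ is a finite \v{C}ech limit over affine open subsets, so it commutes with the Tate construction. In particular, a class $\xi\in H^d_x(\cO_X)$ defines an element of $\THH_{-d}(\Perf_xX)$, and we may form $\varphi(\xi)$.

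\begin{proposition}\label{prop:key}
Let $X$ be a projective scheme over $\bC$, let $x\in X$ be a closed point, and let $0\ne\xi\in H^d_x(\cO_X)$. Let $\sigma>\mdim X$ be a real number. Choose a model of $(X,x,\xi)$ over a sufficiently large finitely generated subring $R\subset\bC$. There are a constant $C$, and maps $R\to\kappa$ to finite fields of arbitrarily large characteristic $p$, with the following property.

If $V\to\HH^{(p)}(\Perf_xX_\kappa)$ is a $C_p$-equivariant map, $V$ is $c$-connective, and $\varphi(\xi_\kappa)$ lies in the image of $\pi_{-d}V^{tC_p}$, then $c\le p(\sigma-d)+C$.
\end{proposition}

\begin{proof}
Choose a resolution $\iota:\Perf X\to\Perf A$ of Serre dimension less than $\sigma$, and put $M=A^*[-d]$. This is a perfect bimodule.

We first spread out. The algebra $A$ has a smooth and proper model over some $R$ \cite{Toen}. The functor $\iota$ is given by a complex of $\cO_X\otimes A$-modules. Its underlying complex on $X$ has finite dimensional cohomology after tensoring with any perfect complex, so it lies in $D^b(\coh X)$ \cite[Theorem A.1]{BV}. As $A$ is smooth, the kernel lies in the thick subcategory generated by $F\boxtimes A$ for some $F\in D^b(\coh X)$. It is therefore defined over $R$, once $R$ is large enough. Full faithfulness can be tested on a generator, where it says that a map of perfect complexes of $R$-modules is an isomorphism. After inverting an element of $R$, it holds on all fibres. By generic freeness and base change for local cohomology \cite[Theorem 3.4]{HR}, we may also assume that $\xi$ is nonzero on all fibres. Finally, we may assume that $\HH_*(A/R;M)$ is free.

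Next we bound the powers of $M$ uniformly. The diagonal bimodule over $R$ is a summand of a finite extension of shifted free bimodules. So there is a constant $C_0$ such that, on every fibre and for all bimodules,
$$h(M'\otimes_AM'')\le h(M')+h(M'')+C_0,\qquad h(\HH(A;M'))\le h(M')+C_0.$$
Choose $n_0$ with $h(M^{\otimes_A n_0})+C_0\le n_0(\sigma-d)$ over $\bC$, and arrange that $M^{\otimes_A j}$ has free homology over $R$ for $j\le n_0$. Dividing $p$ by $n_0$ with remainder, we find a constant $C$ such that, on every fibre of characteristic $p$,
\begin{equation}\label{eq:amplitude}
h(\HH^{(p)}(A_\kappa;M_\kappa))\le p(\sigma-d)+C.
\end{equation}

Choose a homomorphism from $R$ to a number field. For almost all primes of this field, it lands in the local ring $\fo$, and Proposition \ref{prop:injective} applies. Let $\kappa$ be the residue field of such a prime, and put $\cP=\Perf_xX_\kappa$.

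The map $\cO\to\HH(\cO)$ has a natural retraction, so $\xi_\kappa$ is nonzero in $\HH_{-d}(\cP)$. Choose $\theta:\HH(\cP)\to\kappa[-d]$ with $\theta(\xi_\kappa)\ne0$. For any bimodule $M'$ we have $\HH(\cP;M')^*=\RHom(M',\cP^*)$. Thus $\theta$ is induced by a bimodule map $\cP\to\cP^*[-d]$, followed by the canonical trace $\HH(\cP;\cP^*)\to\kappa$. The dual bimodule and its trace are compatible with fully faithful functors. We obtain a morphism of pairs
$$(\cP,\cP)\longrightarrow(\Perf A_\kappa,M_\kappa)$$
which sends $\xi_\kappa$ to a class with nonzero trace. By Proposition \ref{prop:injective}, the image of $\varphi(\xi_\kappa)$ in $\pi_{-d}\HH^{(p)}(A_\kappa;M_\kappa)^{tC_p}$ is nonzero. If $c>p(\sigma-d)+C$, then \eqref{eq:amplitude} shows that the map $V\to\HH^{(p)}(A_\kappa;M_\kappa)$ is equivariantly null. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:d}
For a projective scheme $X$ of dimension $d$, we have $\mdim X\ge d$.
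\end{corollary}

\begin{proof}
Choose $x$ on a component of dimension $d$, so that $H^d_x(\cO_X)\ne0$. Apply Proposition \ref{prop:key} to $V=\HH^{(p)}(\Perf_xX_\kappa)$, which is $(-d)$-connective, and let $p$ tend to infinity.
\end{proof}

\section{Weights of local cohomology classes}\label{s:weights}

\subsection{A Rees construction}
Let $W=\Spec P$ be a smooth affine variety. Let $K=P\otimes K^\natural$ be a dg $P$-algebra, where $K^\natural$ is a free graded commutative algebra on variables of positive homological degree, finitely many in each degree. Let $f_1,\dots,f_r\in P$ be the differentials of the variables of degree one. We assume that $I=(f_1,\dots,f_r)$ is nonzero, and fix a closed point $w$ of $X_0=\Spec P/I$. There is an augmentation $K\to P/I$. We write $K^{(\ell)}\subseteq K^\natural$ for the span of the products of $\ell$ variables.

Fix an integer $a\ge1$ and a variable $s$ of weight $-1$. Put
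$$\cR=P[s,s^{-a}f_1,\dots,s^{-a}f_r],\qquad \widetilde K=\bigoplus_{\ell\ge0}s^{-a\ell}\,\cR\otimes K^{(\ell)}\ \subseteq\ K[s^{\pm1}].$$
The differential of a variable of degree at least two is a combination of products of at least one variable. Hence $\widetilde K$ is a dg subalgebra. As a graded commutative $\cR$-algebra, it is free on variables of weight $a$.

Let $\cV\to\Spec\cR$ be a $\mathbb G_m$-equivariant projective resolution which is an isomorphism over $s\ne0$, and put $B=\cO_\cV\otimes_\cR\widetilde K$. We write $R\Gamma_w$ for cohomology with support in the preimage of $w$, and use a subscript for the part of a given weight. The locus $s=1$ in $\cV$ is $W$, and $B$ restricts to $K$ there.

\begin{definition}
A class $\eta\in H^d_w(\cO_{X_0})$ \emph{has weight $t$} if, for some $K$ and $a$ as above with $at\in\bZ$, it lies in the image of the map $H^d(R\Gamma_w(\cV,B)_{at})\to H^d_w(\cO_{X_0})$ given by setting $s=1$.
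\end{definition}

\begin{proposition}\label{prop:weight}
Let $X$ be a projective scheme, $U\subseteq X$ an affine open subset, and $\gamma:U\to X_0$ a morphism such that $\gamma^{-1}(w)$ is a single point $x$. If $\eta\in H^d_w(\cO_{X_0})$ has weight $t$ and $\gamma^*\eta\ne0$ in $H^d_x(\cO_X)$, then $\mdim X\ge d+2t$.
\end{proposition}

\begin{proof}
Cover $\cV$ by finitely many $\mathbb G_m$-stable affine open subsets. We compute $R\Gamma_w$ as the finite limit given by this cover and by generators of the ideal of $w$. Represent a lift of $\eta$ by a cocycle $\widetilde\eta$ of weight $at$. It involves finitely many variables, so we may assume that $K^\natural$ is finitely generated. Let $\sigma>\mdim X$. We spread out all these data and pass to the fibres $\kappa$ given by Proposition \ref{prop:key} for $\xi=\gamma^*\eta$. We may assume that $\cV_\kappa$ is smooth and that $p$ is odd.

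The Tate diagonal is natural, so it maps $B_{at}$ to $(B_{at}^{\otimes p})^{tC_p}$. Hence $\varphi(\widetilde\eta)$ comes from $V^{tC_p}$, where
$$V=R\Gamma_w(\cV_\kappa,\HH^{(p)}(B))_{pat}.$$
Restricting along $U\to W\subset\cV$ and $K\to\cO_U$ gives an equivariant map $V\to\HH^{(p)}(\Perf_xX_\kappa)$, and $\varphi(\xi_\kappa)$ lies in the image of $\pi_{-d}V^{tC_p}$. We claim that $V$ is $(2pt-C')$-connective, with $C'$ independent of $\kappa$. Proposition \ref{prop:key} then gives $2pt-C'\le p(\sigma-d)+C$ for arbitrarily large $p$, so that $\sigma\ge d+2t$, as required.

To prove the claim, we may forget the action and replace $\HH^{(p)}$ by $\HH$. Put $v_i=s^{-a}f_i$. Where some $v_i$ is invertible, $B$ is acyclic. So we may take supports in the smaller set $Z$, consisting of the points over $w$ at which all $v_i$ vanish.

Filter $B$ by homological degree. This induces an exhaustive increasing filtration on $\HH(B)$, starting in degree zero, with associated graded $\HH(\cO_\cV)\otimes\HH(K^\natural)$. The homology sheaves of the first factor are the $\Omega^i_\cV$. Now $R\Gamma(\cV,\Omega^i)$ is a perfect graded complex over the polynomial ring $P[s,v_1,\dots,v_r]$, and we may assume that this holds over $R$. The local cohomology of this ring along $(v_1,\dots,v_r)$ has no positive weights. So there is a constant $C_1$, independent of $\kappa$, such that $R\Gamma_Z(\cV_\kappa,\HH(\cO))$ is $(-C_1)$-connective and has weights at most $C_1$.

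The homology $\HH_*(K^\natural)$ is a tensor product over the variables. An odd variable $z$ contributes an exterior algebra on $z$ and divided powers on $dz$. An even variable contributes a polynomial algebra on $z$ and an exterior algebra on $dz$. Here $z$ and $dz$ have weight $a$, and $|dz|=|z|+1$. Apart from $r$ exterior generators of degree one, all generators have degree at least two. The part of weight $a\ell$ is thus $(2\ell-r)$-connective. Only $\ell\ge pt-C_1/a$ contributes to $V$, which proves the claim.
\end{proof}

\subsection{Classes of positive weight}
Let $\mu:W'\to W$ be a log resolution of $I$ which is an isomorphism outside $X_0$, and write $I\cO_{W'}=\cO(-F)$. For a rational number $\lambda$ put $\lambda_+=\max(\lambda,0)$. Consider the subcomplex
$$K_t=\bigoplus_{\ell\ge0}\cO(-\lceil(t-\ell)_+F\rceil)\otimes K^{(\ell)}\ \subseteq\ \mu^*K.$$
Since $R\mu_*\mu^*K=K$, there is a map $H^d_w(W',K_t)\to H^d_w(\cO_{X_0})$.

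\begin{lemma}\label{lem:Kt}
Every class in the image of this map has weight $t$.
\end{lemma}

\begin{proof}
Choose $a$ with $at\in\bZ$. Let $\cW$ be the relative spectrum over $W'$ of $\bigoplus_{j\in\bZ}\cO(-\lceil j_+F/a\rceil)s^{-j}$. It is proper and birational over $\Spec\cR$. \'Etale locally it is a normal toric variety, so it has rational singularities. Comparing with a common equivariant resolution, we find that $R\Gamma(\cV,\cO)\cong R\Gamma(\cW,\cO)$ as graded complexes over $\cR$, compatibly with the units. Now tensor with $\widetilde K$, apply $R\Gamma_w$, and take the part of weight $at$.
\end{proof}

\begin{proposition}\label{prop:DB}
Every class in the kernel of $H^d_w(\cO_{X_0})\to H^d_w(\DB_{X_0})$ has a positive weight.
\end{proposition}

\begin{proof}
Choose for $K$ a resolution of $P/I$. For small rational $t>0$ we have $\lceil tF\rceil=F_\red$, and hence an exact sequence
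$$0\to K_t\to\mu^*K\to\cO_{F_\red}\to0.$$
Excision and $R\mu_*\cO_{W'}=\cO_W$ give $R\mu_*\cO_{F_\red}\cong\DB_{X_0}$; this is Schwede's description of the Du Bois complex \cite{Schwede}. So $R\mu_*K_t$ is the fibre of $\cO_{X_0}\to\DB_{X_0}$, and Lemma \ref{lem:Kt} applies.
\end{proof}

\begin{proposition}\label{prop:lct}
Assume that $f_1,\dots,f_r$ is a regular sequence. Put $d=\dim X_0$ and $c=\lct_wI$. The classes in the socle of $H^d_w(\cO_{X_0})$ have weight $r-c$.
\end{proposition}

\begin{proof}
Let $n=d+r$ and $H=H^n_w(\cO_W)$. For $\lambda\ge0$, local vanishing \cite[Theorem 9.4.1]{Laz} says that $R\mu_*\omega_{W'}(-\lfloor\lambda F\rfloor)=\cJ(I^\lambda)\,\omega_W$, where $\cJ$ denotes the multiplier ideal. By Grothendieck duality and local duality, the connecting map to $R\Gamma_w(W',\cO)=H[-n]$ identifies
\begin{equation}\label{eq:Ann}
R\Gamma_w(W',\cO(\lfloor\lambda F\rfloor)/\cO)[-1]\cong\Ann_H(\cJ(I^\lambda))[-n].
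\end{equation}
The annihilator is zero for $\lambda<c$, and contains the socle of $H$ for $\lambda=c$.

Take for $K$ the Koszul complex, and put $t=r-c$. The complex $K_t$ is contained in
$$K'_t=\bigoplus_{\ell=0}^r\cO(-\lceil(t-\ell)F\rceil)\otimes K^{(\ell)}.$$
The latter is acyclic: where $f_i$ generates $\cO(-F)$, multiplication by the $i$th variable divided by $f_i$ is a contracting homotopy. So $K_t\cong(K'_t/K_t)[-1]$. The $\ell$th term of the quotient is a sum of copies of $\cO(\lfloor(c-r+\ell)_+F\rfloor)/\cO$. By \eqref{eq:Ann}, only $\ell=r$ contributes to $R\Gamma_w$, and $H^d_w(W',K_t)=\Ann_H(\cJ(I^c))$.

Projection to the top term of the Koszul complex identifies $H^d_w(\cO_{X_0})$ with $\Ann_H(I)$. Under these identifications, the map of Lemma \ref{lem:Kt} is an inclusion of submodules of $H$. Its image thus contains the socle.
\end{proof}

\section{The characterization}

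We first record the explicit bounds.

\begin{theorem}\label{thm:quant}
Let $X$ be a projective scheme of pure dimension $d$.
\begin{enumerate}
\item If, near a closed point $x$, the scheme $X$ is cut out of a smooth variety by a regular sequence of length $r\geq 1$ generating an ideal $I$, then $\mdim X\ge d+2(r-\lct_xI)$.
\item If $X$ is a reduced curve, then $\mdim X=1$ when $X$ is seminormal, and $\mdim X\ge4/3$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), combine Propositions \ref{prop:weight} and \ref{prop:lct}, taking for $\gamma$ the identity of an affine neighbourhood of $x$.

A seminormal curve is Du Bois, so $\mdim X=1$ by Theorem \ref{thm:upper} and Corollary \ref{cor:d}. Assume that the local ring $(\cO_x,\mathfrak m)$ is not seminormal. Its normalization then contains an element $z\notin\cO_x$ with $z^2,z^3\in\cO_x$. After multiplying $z$ by a suitable element of $\cO_x$, we may assume that $\mathfrak mz\subseteq\cO_x$. These conditions are preserved by adding an element of $\mathfrak m$ to $z$. We may thus also assume that $z$ is a nonzerodivisor. Note that $z^2\in\mathfrak m$, since $z=z^3/z^2$ is not in $\cO_x$.

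The functions $z^2,z^3$ define a map $\gamma$ from an affine neighbourhood of $x$ to the cusp $X_0=\Spec\bC[T^2,T^3]$. After shrinking, $x$ is the only preimage of the singular point $w$. The socle of $H^1_w(\cO_{X_0})=\bC[T^{\pm1}]/\bC[T^2,T^3]$ is spanned by the class of $T$. Its pullback is the class of $z$ in $\cO_x[z^{-2}]/\cO_x$, which is nonzero. The plane cusp has log canonical threshold $5/6$. So this class has weight $1/6$, and Proposition \ref{prop:weight} gives $\mdim X\ge4/3$.
\end{proof}

\begin{example}\label{ex:uniserial}
For $X=\Spec\bC[T]/(T^2)$, Theorem \ref{thm:quant} gives $\mdim X\ge1$. Let $A$ be the path algebra of the cyclic quiver $0\to1\to\dots\to N-1\to0$, with $N\geq 3$, modulo the path $N-1\to0\to1$. Its module category is uniserial, of global dimension two. The projective module at $0$ has endomorphism ring $\bC[T]/(T^2)$, so $\Perf A$ is a categorical resolution of $X$. The simple modules satisfy
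$$\bS S_j=S_{j+1}[1]\quad(1\le j\le N-2),\qquad \bS S_{N-1}=S_1[2],\qquad h(\bS S_0)\le1.$$
Counting as in Proposition \ref{prop:estimate} gives $\Sdim\Perf A\le1+1/(N-1)$. Hence $\mdim X=1$, and the factor $2$ in Theorem \ref{thm:quant} cannot be increased.
\end{example}

\begin{theorem}\label{thm:main}
Let $X$ be a projective Cohen--Macaulay scheme of pure dimension $d$. Then $\mdim X\ge d$, and equality holds if and only if $X$ is Du Bois.
\end{theorem}

\begin{proof}
The inequality is Corollary \ref{cor:d}. If $X$ is Du Bois, then equality follows from Theorem \ref{thm:upper}. If it is not, then Lemma \ref{lem:class} gives a nonzero class $\eta\in H^d_x(\cO_X)$ which vanishes in $H^d_x(\DB_X)$. Embed an affine neighbourhood $X_0$ of $x$ as a proper closed subscheme of an affine space. By Proposition \ref{prop:DB}, the class $\eta$ has a weight $t>0$. By Proposition \ref{prop:weight}, we get $\mdim X\ge d+2t>d$.
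\end{proof}

\begin{corollary}\label{cor:main}
Let $X$ be a projective Cohen--Macaulay scheme of pure dimension $d$.
\begin{enumerate}
\item If $X$ is normal and Gorenstein, then $X$ is log canonical if and only if $\mdim X=d$.
\item If there is a fully faithful dg functor $\Perf X\to\Perf X'$, where $X'$ is a projective Du Bois scheme of pure dimension $d$, then $X$ is Du Bois.
\end{enumerate}
\end{corollary}

\begin{proof}
A normal Gorenstein variety is Du Bois if and only if it is log canonical \cite{Kovacs,KK}, which gives (1). In (2), every categorical resolution of $X'$ is also one of $X$. Thus $\mdim X\le d$ by Theorem \ref{thm:upper}, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
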